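\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Universality of confluence]{Universality of confluence for integrable hydrodynamic type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodama and Konopelchenko obtained integrable hydrodynamic type systems with a Jordan block as confluent limits of diagonal systems associated to Lauricella functions. We prove that \emph{every} analytic integrable system whose matrix has a cyclic vector is locally a confluent limit of diagonalizable semi-Hamiltonian systems, together with its symmetries, conservation laws and solutions. The number and sizes of the Jordan blocks are arbitrary and may vary from point to point. In the real case, the approximating systems can be made strictly hyperbolic on a fixed neighborhood if and only if the spectrum is real. The proofs rest on a free parametrization of these $n$-component systems by $n(n-1)$ functions of two variables. We also show that the systems built from determinants of Lauricella type functions are dense in the whole class, in the sense of convergence of Taylor coefficients.
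\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The integrability of an $n$-component hydrodynamic type system
\begin{equation}\label{system}
u_t=A(u)\,u_x
\end{equation}
is well understood when $A$ has distinct eigenvalues. The integrable systems are then Tsarev's diagonal semi-Hamiltonian systems \cite{T,BKM1}. Their solutions are critical points of functions which satisfy, in the Riemann invariants $r_i$, a linear Darboux system \cite{KKS},
\begin{equation}\label{Darboux}
\frac{\p^2\Phi}{\p r_i\p r_j}=G_{ij}\frac{\p\Phi}{\p r_i}+G_{ji}\frac{\p\Phi}{\p r_j},\qquad i\ne j.
\end{equation}
The choice $G_{ij}=\epsilon_j/(r_i-r_j)$ gives the Euler--Poisson--Darboux (EPD) system, which is solved by the Lauricella functions. By merging singular points of these functions, Kodama and Konopelchenko \cite{KK} found integrable limits which have no Riemann invariants. The most degenerate one has
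\begin{equation}\label{KKmatrix}
A=u_1I+\Lambda,
\end{equation}
where $\Lambda$ is the upper nilpotent Jordan block. Their limit uses the explicit form of the Lauricella kernel. One may therefore ask how many integrable systems with Jordan blocks can be reached by confluence.

We answer this question for analytic systems whose matrix is \emph{regular} (or $\mathfrak{gl}$-regular). This means that $A$ has a cyclic vector, or equivalently that each eigenvalue has just one Jordan block. As in \cite{BKM1,AL2}, integrability means that \eqref{system} belongs to a hierarchy of $n$ independent commuting flows. Our results are the following.
\begin{enumerate}
\item Such a hierarchy is determined by the matrix $A$ along one solution, written in the frame supplied by the $n$ flows. This matrix contains $n(n-1)$ functions of $(x,t)$, and they can be prescribed freely (Theorem \ref{Cauchy}).
\item Every such hierarchy is the member $\delta=0$ of a holomorphic family of hierarchies which are diagonalizable and semi-Hamiltonian for $\delta\ne0$. If its Jordan type is constant, the blocks can be split in any prescribed way (Theorem \ref{confluence}).
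\item A real hierarchy is a limit of strictly hyperbolic semi-Hamiltonian hierarchies on a fixed neighborhood exactly when its spectrum is real. It is enough to test this on one solution (Theorem \ref{hyperbolic}).
\item For any fixed non-integer exponents $\epsilon_i$, the hierarchies built from determinants of Lauricella type functions are dense among all regular hierarchies, for the convergence of Taylor coefficients (Theorem \ref{density}).
\end{enumerate}

Systems with Jordan blocks have been studied extensively since \cite{KK}. Xue and Ferapontov \cite{XF} related hierarchies with one block to the modified KP hierarchy. Lorenzoni and Perletti \cite{LP} constructed Lauricella type structures with arbitrary blocks. The hodograph method was extended by Lorenzoni, Perletti and van Gemst \cite{LPG} and by Arsie and Lorenzoni \cite{AL1,AL2}. In \cite{AL2} it was proved that regular integrable systems have zero Haantjes torsion, as conjectured by Bolsinov, Konyaev and Matveev \cite{BKM1}. Together with \cite{BKM2}, this describes them by F-manifolds subject to a curvature condition, near points where the Jordan type is constant. At other points the description can fail \cite{AL2}. These works characterize integrability by an overdetermined nonlinear system. Here we determine its general solution in terms of free data, at all regular points, and use this to deform the Jordan type. For distinct eigenvalues the number $n(n-1)$ is classical \cite{D,T}. To our knowledge, (1) in this generality and (2)--(4) are new.

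Section \ref{sec:normal} introduces coordinates which remain valid when eigenvalues collide. In section \ref{sec:Cauchy} we construct all regular hierarchies from data on a surface. Section \ref{sec:linear} gives their generating functions and hodograph solutions. The confluence theorems are proved in section \ref{sec:confluence}, and section \ref{sec:Lauricella} returns to Lauricella type functions. All our statements are local and concern the analytic category.

\section{Regular hierarchies and normal coordinates}\label{sec:normal}

Let $n\ge2$ and $u=(u_0,\dots,u_{n-1})$. We denote the standard basis by $e_0,\dots,e_{n-1}$, and write $\p_i=\p/\p u_i$ and $\p_\xi=\sum\xi^i\p_i$. Functions are holomorphic germs at the origin. When we use the Cauchy--Kovalevskaya (CK) theorem, we treat parameters as additional independent variables. Solutions are then holomorphic in the parameters, and real data give real solutions.

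Comparison of mixed derivatives shows that the flows $u_s=Ku_x$ and $u_t=Lu_x$ commute if and only if $KL=LK$ and
\begin{equation}\label{T}
T_{K,L}(\xi):=(\p_{K\xi}L)\xi+L(\p_\xi K)\xi-(\p_{L\xi}K)\xi-K(\p_\xi L)\xi=0
\end{equation}
for all vectors $\xi$. In this case $L$ is called a \emph{symmetry} of $K$.

A \emph{regular hierarchy} is a set of pairwise commuting flows
\begin{equation}\label{hierarchy}
\frac{\p u}{\p t_k}=A_k(u)\frac{\p u}{\p t_0},\qquad k=0,\dots,n-1,
\end{equation}
where $A_0=I$, the matrix $A=A_1$ is regular, and the $A_k$ are linearly independent at each point. We put $x=t_0$ and $t=t_1$. The centralizer of a regular matrix consists of its polynomials and has dimension $n$, so the $A_k$ form a basis of the centralizer of $A$. A regular system \eqref{system} is \emph{integrable} if it is the first flow of such a hierarchy.

We call the coordinates, and the hierarchy, \emph{normal} if
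\begin{equation}\label{normal}
A_ke_0=e_k,\qquad k=0,\dots,n-1.
\end{equation}
This says that $u_k=t_k$ is a solution of \eqref{hierarchy}.

\begin{lemma}\label{coordinates}
Consider a regular hierarchy and a curve $\gamma(x)$ through the origin such that $\gamma'(0)$ is cyclic for $A(0)$. There are unique normal coordinates in which $\gamma(x)=(x,0,\dots,0)$.
\end{lemma}
\begin{proof}
Starting from $\gamma$, solve \eqref{hierarchy} successively in $t_1,\dots,t_{n-1}$ by the CK theorem. Since the flows commute, at the $k$-th step each difference $u_{t_j}-A_ju_x$ with $j<k$ satisfies the linearization of the $k$-th flow. It vanishes at $t_k=0$, hence everywhere. This gives a unique common solution $u(t_0,\dots,t_{n-1})$. Its derivatives at the origin are the independent vectors $A_k\gamma'(0)$, so the $t_k$ can be taken as coordinates.
\end{proof}

In these coordinates the solution of \eqref{system} with initial curve $\gamma$ is $(x,t,0,\dots,0)$.

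Now let $A_k(u)$ be any commuting matrices satisfying \eqref{normal}. We introduce the operators $D_i=\p_i-A_i\p_0$. Their commutators are
\begin{equation}\label{R}
[D_i,D_j]=-R_{ij}\,\p_0,\qquad R_{ij}:=\p_iA_j-A_i\p_0A_j-\p_jA_i+A_j\p_0A_i.
\end{equation}
We also define a product on vectors by
\[
a\circ b=\sum_i a^iA_ib,\qquad e_i\circ e_j=\sum_kc_{ij}^ke_k.
\]
Since $e_i\circ e_j=A_iA_je_0$ and the $A_i$ commute, it is commutative and associative with unit $e_0$.

\begin{proposition}\label{zerocurvature}
For commuting matrices satisfying \eqref{normal}, the flows \eqref{hierarchy} commute if and only if all $R_{ij}$ vanish.
\end{proposition}
\begin{proof}
Put $T=T_{A_i,A_j}$. All derivatives of the $A_k$ annihilate $e_0$, so
\[
T(e_0+\xi)-T(e_0)-T(\xi)=R_{ij}\xi.
\]
This proves necessity.

For the converse, define
\[
m_v(a,b)=\sum_ia^i(\p_vA_i)b,\qquad S(v,a,b)=m_v(a,b)-v\circ m_{e_0}(a,b).
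\]
The form $S$ is symmetric in its last two arguments. The equations $R_{ij}=0$ say that it is symmetric in the first two, hence in all three. Differentiating the associativity relation, we get
\[
m_v(a\circ\xi,b)+b\circ m_v(a,\xi)=m_v(a,\xi\circ b)+a\circ m_v(\xi,b),
\]
and the same identity follows for $S(v,\cdot,\cdot)$. With $a=e_i$ and $b=e_j$, formula \eqref{T} reads
\[
T(\xi)=m_{a\circ\xi}(b,\xi)+b\circ m_\xi(a,\xi)-m_{b\circ\xi}(a,\xi)-a\circ m_\xi(b,\xi).
\]
Substitute $m_v=S(v,\cdot,\cdot)+v\circ m_{e_0}$. The four terms containing $m_{e_0}$ cancel, and the symmetry of $S$ gives
\[
T(\xi)=S(\xi,a\circ\xi,b)+b\circ S(\xi,a,\xi)-S(\xi,a,\xi\circ b)-a\circ S(\xi,\xi,b)=0.\qedhere
\]
\end{proof}

The next fact is known \cite{BKM1,T}. We include a proof because formula \eqref{theta} is needed later.

\begin{lemma}\label{diagonal}
Near a point where $A$ has distinct eigenvalues, a regular hierarchy has Riemann invariants and is semi-Hamiltonian.
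\end{lemma}
\begin{proof}
We use normal coordinates. Let $\theta$ and $v$ be left and right eigenvectors of $A$ with eigenvalue $\lambda$. As $e_0$ is cyclic, we may assume $\theta e_0=1$ and $\theta v=1$. The corresponding eigenvalue of $A_i$ is $\theta_i=\theta e_i$, and $\theta(\p_lA_i)v=\p_l\theta_i$. Thus $\theta R_{ij}v=0$ becomes
\begin{equation}\label{theta}
(\p_i-\theta_i\p_0)\theta_j=(\p_j-\theta_j\p_0)\theta_i,\qquad\theta_1=\lambda.
\end{equation}
So the vector fields $\p_i-\theta_i\p_0$, which span $\ker\theta$, commute. Hence $\theta$ is proportional to a differential, and the $n$ eigenvalues give Riemann invariants $r_1,\dots,r_n$.

In these coordinates write $A_k=\operatorname{diag}(\lambda_i^k)$. Commutativity with the first flow gives
\[
\frac{\p\lambda_i^k}{\p r_j}=B_{ij}(\lambda_j^k-\lambda_i^k),\qquad B_{ij}=\frac{\p\lambda_i^1/\p r_j}{\lambda_j^1-\lambda_i^1},\qquad i\neq j.
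\]
For distinct $i,j,l$, cross-differentiation yields a linear relation among $\lambda_i^k,\lambda_j^k,\lambda_l^k$ with coefficients independent of $k$. These coefficients vanish because $\det(\lambda_i^k)\ne0$. That of $\lambda_i^k$ is $\p B_{il}/\p r_j-\p B_{ij}/\p r_l$, and its vanishing is the semi-Hamiltonian condition.
\end{proof}

\begin{remark}
The use of times as coordinates is familiar from Frobenius manifolds \cite{Du}. The equations $R_{ij}=0$ are close in spirit to the central systems for structure constants of Konopelchenko and Magri \cite{KM}.
\end{remark}

\section{Hierarchies associated to matrix functions of two variables}\label{sec:Cauchy}

Let $\M$ be the set of $n\times n$ matrices ${\sf a}$ such that ${\sf a}e_0=e_1$ and $e_0$ is cyclic. It is Zariski open in an affine space of dimension $n(n-1)$. Each ${\sf a}\in\M$ is uniquely written as
\begin{equation}\label{companion}
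{\sf a}=C\,J(p)\,C^{-1},\qquad C=(e_0,e_1,v_2,\dots,v_{n-1}).
\end{equation}
Here $v_k={\sf a}^ke_0$, and $J(p)$ is the companion matrix of $p(z)=\det(z-{\sf a})$, with $J(p)e_i=e_{i+1}$ for $i<n-1$. Conversely, any monic $p$ of degree $n$ and any invertible $C$ of this form give an element of $\M$.

For ${\sf a}\in\M$, let $f_k({\sf a};z)$ be the unique polynomial in $z$ of degree less than $n$ for which the matrix $P_k({\sf a}):=f_k({\sf a};{\sf a})$ sends $e_0$ to $e_k$. Its coefficients are holomorphic on $\M$. In a normal hierarchy we have $A\in\M$ and $A_k=P_k(A)$.

\begin{theorem}\label{Cauchy}
For every holomorphic germ ${\sf a}:(\C^2,0)\to\M$ there is a unique normal regular hierarchy such that
\[
A(x,t,0,\dots,0)={\sf a}(x,t).
\]
If ${\sf a}$ is holomorphic in parameters, so is the hierarchy. Every regular hierarchy arises in this way after a change of coordinates.
\end{theorem}
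\begin{proof}
The last statement is Lemma \ref{coordinates}. By Proposition \ref{zerocurvature}, we must solve the equations $R_{ij}=0$ with $A_k=P_k(A)$. The equation $R_{1k}=0$ is
\begin{equation}\label{evolution}
\p_kA=P_k(A)\,\p_0A+(\p_1-A\p_0)P_k(A),\qquad k=2,\dots,n-1.
\end{equation}
Its right hand side annihilates $e_0$, so it is a CK system for the $n(n-1)$ free entries of $A$. Starting from ${\sf a}$, we solve it successively in $u_2,\dots,u_{n-1}$, keeping the later variables equal to zero. This proves uniqueness and the dependence on parameters.

We claim that after the $k$-th step $R_{ij}=0$ for all $i,j\le k$. Note that $R_{0j}=0$ identically, so this is trivial for $k=1$. At the $k$-th step $R_{1k}=0$ by construction. For $2\le j<k$, the Jacobi identity for $D_k,D_1,D_j$ then gives
\[
[D_k,R_{1j}\p_0]+[D_1,R_{jk}\p_0]=0.
\]
For any matrix function $X$,
\[
[D_i,X\p_0]=[X,A_i]\,\p_0^2+(\p_iX-A_i\p_0X+X\p_0A_i)\,\p_0.
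\]
Separating the two orders, we obtain
\begin{gather}
[R_{jk},A]=-[R_{1j},A_k],\label{J1}\\
\p_kR_{1j}=A_k\p_0R_{1j}-R_{1j}\p_0A_k-\p_1R_{jk}+A\p_0R_{jk}-R_{jk}\p_0A.\label{J2}
\end{gather}
A matrix $X$ with $Xe_0=0$ is recovered from $[X,A]$ by
\[
XA^me_0=\sum_{l=0}^{m-1}A^l[X,A]A^{m-1-l}e_0,\qquad m=0,\dots,n-1.
\]
Since $R_{jk}e_0=0$, equation \eqref{J1} therefore expresses the entries of $R_{jk}$ as linear combinations of those of $R_{1j}$, with holomorphic coefficients. Then \eqref{J2} is a linear homogeneous CK system for $R_{1j}$ in the variable $u_k$. Its initial value is zero by induction. Hence $R_{1j}=0$, and so $R_{jk}=0$.

For the remaining pairs $2\le i,j<k$, the Jacobi identity for $D_1,D_i,D_j$ now gives $[R_{ij},A]=0$. Together with $R_{ij}e_0=0$, this implies $R_{ij}=0$.
\end{proof}

The proof never divides by a difference of eigenvalues, which is why it is uniform across Jordan types. A cyclic vector plays a similar role in the unfolding theorem of Hertling and Manin \cite{HM} and in \cite{AL1,AL2}.

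\begin{remark}
In the variables $(u_1,\dots,u_n)$ of \cite{KK}, the hierarchy of \eqref{KKmatrix} is $A_k=\sum_jp_{k-j}(u)\Lambda^j$, where $\sum p_kz^k=\exp\sum u_kz^k$. For $n\ge3$, its first flow has the solution $u=(0,\dots,0,t,x)$. Along this solution $A_k=\Lambda^k$ for $k<n-1$, and $A_{n-1}=\Lambda^{n-1}+tI$. So this hierarchy corresponds to the datum
\[
{\sf a}e_i=e_{i+1}\quad(i<n-2),\qquad{\sf a}e_{n-2}=e_{n-1}-te_0,\qquad{\sf a}e_{n-1}=te_1.
\]
\end{remark}

\section{Generating functions and hodograph solutions}\label{sec:linear}

We fix a normal regular hierarchy, and consider the linear systems
\begin{equation}\label{linear}
\p_iw=A_i\p_0w,\qquad\qquad\p_i\omega=\p_0(\omega A_i)
\end{equation}
for a column $w$ and a row $\omega$. The operators $D_i$ commute, and so do their formal adjoints. By the argument of Lemma \ref{coordinates}, each system has a unique solution with arbitrary data on the $u_0$-axis.

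\subsection{Symmetries and hodograph solutions}
Completeness of symmetries and the hodograph formula are treated in \cite{LPG,AL1,AL2}. We need them in the following form, in which the dependence on parameters is evident.

\begin{proposition}\label{symmetries}
The symmetries of $A$ are the matrices $W=\sum w^iA_i$ with $w$ satisfying \eqref{linear}, and their flows commute with each other. The solutions of \eqref{hierarchy} with invertible Jacobian are exactly the local inverses of such maps $w$. They are thus given by the matrix hodograph equation
\begin{equation}\label{hodograph}
\sum_kt_kA_k(u)=W(u).
\end{equation}
\end{proposition}
\begin{proof}
Let $V=\sum v^iA_i$ and $W=\sum w^iA_i$ be any two matrix functions commuting with $A$, and let $v',w'$ be the Jacobian matrices. Since $T_{A_i,A_j}=0$, formula \eqref{T} gives
\begin{equation}\label{TVW}
T_{V,W}(\xi)=\xi\circ\big([w',V]\xi-[v',W]\xi\big).
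\end{equation}
A generic $\xi$ is invertible for $\circ$. Taking $v=e_1$, we see that $W$ is a symmetry of $A$ if and only if $[w',A]=0$. This holds if and only if $w'$ is the operator of multiplication by $w'e_0=\p_0w$, which is \eqref{linear}. For two symmetries, both commutators in \eqref{TVW} vanish.

In the same way, \eqref{hierarchy} says that the Jacobian of $u$ is a multiplication operator in the algebra at the point $u$. The inverse of an invertible multiplication operator is again one. Hence an invertible map $u$ solves \eqref{hierarchy} if and only if its inverse $t_k=w^k(u)$ solves \eqref{linear}.
\end{proof}

We can now remove the choice of the higher flows from Theorem \ref{Cauchy}.

\begin{corollary}\label{classification}
Consider pairs $(A,\gamma)$, where $A$ is regular and integrable and $\gamma$ is a parametrized curve through the origin with cyclic tangent. Up to changes of coordinates, these pairs are in bijection with the germs ${\sf a}:(\C^2,0)\to\M$ for which ${\sf a}(x,0)$ is a companion matrix.
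\end{corollary}
\begin{proof}
By Lemma \ref{coordinates} and Proposition \ref{symmetries}, there is a unique symmetry $A_k$ equal to $A^k$ along $\gamma$. These symmetries form a regular hierarchy. In normal coordinates, the condition $A_k=A^k$ on $\gamma$ means ${\sf a}(x,0)^ke_0=e_k$ for $k<n$. Now apply Theorem \ref{Cauchy}.
\end{proof}

\subsection{The confluent Darboux system}
Let $\omega$ solve \eqref{linear}, and put $H_{jk}=\omega(e_j\circ e_k)$. With $S$ as in the proof of Proposition \ref{zerocurvature}, we have
\[
\p_iH_{jk}=\p_0\big(\omega(e_i\circ e_j\circ e_k)\big)+\omega S(e_i,e_j,e_k).
\]
This is symmetric in $i,j,k$. Hence there are functions $F^k$ with
\begin{equation}\label{F}
dF^k=\omega A_k,
\end{equation}
that is, $F^0$ is a conserved density with fluxes $F^k$. Conversely, \eqref{F} implies $\p_i\omega_j=\p_j\p_0F^i=\p_0(\omega A_i)_j$. So the second system in \eqref{linear} describes all conservation laws of hydrodynamic type.

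Choose $\omega$ so that $\omega A^me_0=\delta_{m,n-1}$ for $m<n$ at the origin. In the basis $A^me_0$ the form $H$ is then anti-triangular with ones on the anti-diagonal, so it has an inverse $(H^{lm})$. Define
\[
\Gamma_{ij}^m=\sum_l\Big(\p_iH_{jl}-\sum_kc_{ij}^k\p_0H_{kl}\Big)H^{lm}.
\]
Note that $\Gamma_{ij}^m=\Gamma_{ji}^m$ and $\Gamma_{0j}^m=0$.

\begin{proposition}\label{critical}
The formula $d\Phi=\omega W$ is a bijection between the symmetries $W$ and the solutions, modulo constants, of
\begin{equation}\label{confluentDarboux}
\p_i\p_j\Phi=\sum_k\big(c_{ij}^k\,\p_0\p_k\Phi+\Gamma_{ij}^k\,\p_k\Phi\big).
\end{equation}
In particular the $F^k$ solve \eqref{confluentDarboux}, and \eqref{hodograph} is the equation for the critical points of the generating function $\sum t_kF^k-\Phi$. Where $A$ has distinct eigenvalues, \eqref{confluentDarboux} takes the form \eqref{Darboux} in Riemann invariants.
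\end{proposition}
\begin{proof}
For an arbitrary $w$ put $\phi=\omega W$, so that $\phi_j=\sum_lH_{jl}w^l$. The product rule gives
\[
\p_i\phi_j-\sum_k\big(c_{ij}^k\p_0\phi_k+\Gamma_{ij}^k\phi_k\big)=\omega(e_j\circ D_iw).
\]
The sum is symmetric in $i,j$, and $H$ is nondegenerate. So all $D_iw$ vanish exactly when $\phi$ is the differential of a solution of \eqref{confluentDarboux}. The gradient of the generating function has components $\sum_lH_{jl}(t_l-w^l)$, which proves the second statement.

Finally, \eqref{confluentDarboux} says that all $A_i$, or equivalently $A$ alone, are self-adjoint for the symmetric form $\p_i\p_j\Phi-\sum_k\Gamma_{ij}^k\p_k\Phi$. In Riemann invariants this means that the form is diagonal. A change of coordinates alters a Hessian only by first order terms, so we obtain \eqref{Darboux}.
\end{proof}

For a general regular hierarchy, \eqref{confluentDarboux} takes the place of the degenerate EPD systems of \cite{KK}.

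\section{Confluence for arbitrary Jordan types}\label{sec:confluence}

\subsection{Propagation of the eigenvalues}
By \eqref{companion}, the characteristic polynomial $p(x,t,z)$ of the datum can be changed at will while $C$ is kept fixed. We need to know how it controls
\[
\chi(u,z)=\det\big(z-A(u)\big)
\]
away from the initial surface. Write $u=(y,u')$ with $y=(u_0,u_1)$, and let the datum depend holomorphically on a parameter $\delta$.

\begin{lemma}\label{cylinder}
Fix $Z>0$. There is a map $\Psi$ of the $(u,z)$-space, holomorphic for small $(u,\delta)$ and $|z|\le Z$, which preserves $u'$, is the identity on $u'=0$, and satisfies
\begin{equation}\label{straight}
\chi\big(\Psi(u,z)\big)=E(u,z)\,p(y,z)
\end{equation}
with $E$ holomorphic and nowhere zero. The map is real if the datum is real.
\end{lemma}
\begin{proof}
Regard $f_k=f_k(A(u);z)$ as a function of $(u,z)$, and put $f_k'=\p_zf_k$. For $k\geq2$ define
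\[
V_k=\p_k-f_k'\,\p_1-(f_k-zf_k')\,\p_0+(\p_1f_k-z\p_0f_k)\,\p_z.
\]
Suppose first that the eigenvalues are distinct. In \eqref{theta} we have $\theta_k=f_k|_{z=\lambda}$, and the case $(i,j)=(1,k)$ says that $V_k$ is tangent to the graph $z=\lambda(u)$. So the polynomial $V_k\chi$ in $z$ is divisible by $\chi$.

In general, replace $p$ by $p-\sigma$ and apply Theorem \ref{Cauchy} with the extra parameter $\sigma$. For small $\sigma\ne0$ the roots at $(u,\delta)=0$ are simple. The remainder of $V_k\chi$ modulo the monic polynomial $\chi$ is holomorphic in $(u,\delta,\sigma)$ and vanishes on an open set. Hence it vanishes also at $\sigma=0$, and $V_k\chi=q_k\chi$ with $q_k$ holomorphic. Now put
\[
\Psi(u,z)=\exp(u_{n-1}V_{n-1})\cdots\exp(u_2V_2)\,(y,0,z).
\]
Since $V_ku_l=\delta_{kl}$ for $l\ge2$, this map preserves $u'$. Along each flow, $\chi$ is multiplied by the exponential of an integral of $q_k$. This gives \eqref{straight}.
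\end{proof}

Thus the spectral hypersurface $\chi=0$ is locally the product of a surface in $\C^3$ and a polydisc.

\begin{lemma}\label{factorization}
Suppose that $p=\prod_\beta(z-\mu_\beta(y,\delta))^{m_\beta}$ with $\mu_\beta$ holomorphic. Then $\chi=\prod_\beta(z-\lambda_\beta(u,\delta))^{m_\beta}$ with $\lambda_\beta$ holomorphic near $(u,\delta)=0$. If the $\mu_\beta$ are pairwise distinct for all $y$ whenever $\delta\neq0$, then so are the $\lambda_\beta$ for all $u$.
\end{lemma}
\begin{proof}
Near a point $(u,z,\delta)=(0,z_0,0)$, the map $\Psi$ is invertible. Each function $(z-\mu_\beta)\circ\Psi^{-1}$ has $z$-derivative $1$ at this point. If it vanishes there, it equals $z-\lambda_\beta(u,\delta)$ times a unit, by the implicit function theorem. The factorization now follows from \eqref{straight}. Graphs of two $\lambda_\beta$ with different values at the origin are disjoint by continuity. Those with the same value are disjoint for $\delta\ne0$ because $\Psi$ is locally injective.
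\end{proof}

In particular, a datum of constant Jordan type gives a hierarchy of the same constant type. By \eqref{companion}, \emph{normal hierarchies with $s$ Jordan blocks of prescribed sizes are parametrized by $n(n-2)+s$ functions of two variables}, subject only to open conditions.

\subsection{The confluence theorem}

\begin{theorem}\label{confluence}
Every regular hierarchy $(A_k)$ is the member $\delta=0$ of a family of regular hierarchies $(A_k^\delta)$, holomorphic in $(u,\delta)$ on a neighborhood $U\times\{|\delta|<\delta_0\}$ of the origin, with the following properties.
\begin{itemize}
\item[(a)] For $\delta\ne0$, the matrix $A^\delta$ has distinct eigenvalues off an analytic subset of $U$ which does not contain the origin. There the hierarchy is locally diagonal and semi-Hamiltonian.
\item[(b)] Every symmetry, conservation law and solution germ at the origin extends holomorphically in $\delta$. So do the system \eqref{confluentDarboux} and each of its solutions.
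\end{itemize}
Suppose in addition that $A$ has constant Jordan type $(m_1,\dots,m_s)$, and choose any partitions $m_\alpha=\sum_\beta m_{\alpha\beta}$. Then there is a family satisfying {\rm(b)} for which $A^\delta$ has Jordan type $(m_{\alpha\beta})$ on all of $U$ whenever $\delta\ne0$. In particular, the exceptional set in {\rm(a)} can then be taken empty.
\end{theorem}
\begin{proof}
Pass to normal coordinates and write the datum as in \eqref{companion}. For any holomorphic family of monic polynomials $p^\delta$ with $p^0=p$, Theorem \ref{Cauchy} applied to $CJ(p^\delta)C^{-1}$ gives a family of regular hierarchies. By uniqueness, its member $\delta=0$ is the given one.

Every such family satisfies (b). Indeed, we keep the data of $w$ and $\omega$ on the $u_0$-axis, or the initial curve of a solution, independent of $\delta$. We then solve \eqref{linear} or \eqref{hierarchy} with $\delta$ as a parameter, and use section \ref{sec:linear}.

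For (a), take $p^\delta=p-\delta$. The polynomial $p(0,z)$ has finitely many critical values, so $p^\delta(0,z)$ has simple roots for small $\delta\ne0$. Lemma \ref{diagonal} applies wherever the discriminant is nonzero.

If the Jordan type is constant, then $p=\prod_\alpha(z-\mu_\alpha(y))^{m_\alpha}$ with distinct holomorphic $\mu_\alpha$. Number the parts of each $m_\alpha$ by $\beta=1,2,\dots$, and take
\[
p^\delta=\prod_{\alpha,\beta}\big(z-\mu_\alpha(y)-\beta\delta\big)^{m_{\alpha\beta}}.
\]
Lemma \ref{factorization} gives the multiplicities of the eigenvalues of $A^\delta$ on a fixed neighborhood. Since $A^\delta$ is regular, they are the sizes of its Jordan blocks.
\end{proof}

\subsection{Strictly hyperbolic approximation}
For real systems one wants real and distinct characteristic speeds on a domain independent of $\delta$. This can be achieved even where the eigenvalues of $A$ collide and are not differentiable. We use two classical results on monic polynomials of degree $n$ with only real roots.
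\begin{itemize}
\item If $p$ is such a polynomial and $\delta\ne0$ is real, then $(1+\delta\p_z)^{n-1}p$ has $n$ simple real roots (Nuij \cite{N}).
\item If such polynomials have $C^\infty$ coefficients on an open subset of $\mathbb R^d$, then their increasingly ordered roots are locally Lipschitz (Bronshtein \cite{B}; see also \cite{PR}).
\end{itemize}

\begin{theorem}\label{hyperbolic}
For a real analytic regular hierarchy, the following are equivalent.
\begin{itemize}
\item[(a)] The spectrum of $A$ is real on a neighborhood of $0\in\mathbb R^n$.
\item[(b)] The spectrum of $A$ is real along one real analytic solution germ of \eqref{system} with $u(0,0)=0$ and $u_x(0,0)$ cyclic.
\item[(c)] The hierarchy is the member $\delta=0$ of a real analytic family of regular hierarchies on a fixed neighborhood $U$ of $0$, such that $u_t=A^\delta u_x$ is strictly hyperbolic and semi-Hamiltonian on all of $U$ for every small real $\delta\ne0$.
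\end{itemize}
\end{theorem}
\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. Assume (b), and take the normal coordinates of that solution. Then $p(y,z)$ has only real roots for real $y$. Consider the family of hierarchies given by
\[
p^\delta=(1+\delta\p_z)^{n-1}p.
\]
The roots $\mu_1(y,\delta)\le\dots\le\mu_n(y,\delta)$ are real, and they are distinct for $\delta\ne0$. By Bronshtein's theorem in the variables $(y,\delta)$, they have a common Lipschitz constant on a small set $|y|\le2\rho$, $|\delta|\le\rho$. Let $Z$ bound their absolute values there.

Let $y+X(y,u',z,\delta)$ be the $y$-component of the map $\Psi$ of Lemma \ref{cylinder}. As $u'\to0$, the map induced by $\Psi$ in the variables $(y,z)$ tends to the identity in $C^1$ on the convex set $|y|\le2\rho$, $|z|\le Z$, uniformly in $\delta$. Hence there is $\rho'>0$, independent of $\delta$, such that two facts hold for real $|u'|<\rho'$. First, $\Psi$ is injective on that set. Second, for each $|y_*|<\rho$ and each $j$, the map
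\[
y\longmapsto y_*-X\big(y,u',\mu_j(y,\delta),\delta\big)
\]
is a contraction of the disc $|y|\le2\rho$ into itself. Let $y_j$ be its fixed point. Then
\[
\Psi\big(y_j,u',\mu_j(y_j,\delta)\big)=(y_*,u',\lambda_j)
\]
with $\lambda_j$ real. By \eqref{straight}, $\lambda_j$ is an eigenvalue of $A^\delta(y_*,u')$. For $\delta\ne0$ the graphs of the $\mu_j$ are disjoint, so the $\lambda_j$ are distinct by injectivity. This proves strict hyperbolicity on $U=\{|y_*|<\rho,\ |u'|<\rho'\}$, and Lemma \ref{diagonal} completes the proof.
\end{proof}

\begin{remark}
Regularity cannot simply be dropped from Theorem \ref{confluence}. There are commutative unital algebras of dimension $8$ which are not degenerations of $\C^8$ \cite{CEVV}. Multiplication by the elements of a basis gives eight independent commuting flows with constant matrices. If these matrices were limits of simultaneously diagonalizable ones, the algebra would be such a degeneration.
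\end{remark}

\section{Density of the systems associated to Lauricella type functions}\label{sec:Lauricella}

In this section $\p_i=\p/\p r_i$ for $i=1,\dots,n$. We fix non-integer exponents $\epsilon_i$ and distinct points $\alpha_i\in\C$, and work near $r=\alpha$ with the kernel
\[
\eta(r;z)=\prod_{i=1}^n(z-r_i)^{-\epsilon_i}.
\]
By a \emph{functional} we mean a finite sum of integrals $\ell(\varphi)=\int f(z)\varphi(z)\,dz$ over compact contours avoiding the $\alpha_i$, with a branch of $\eta$ chosen on each. Point evaluations are included, by Cauchy's formula. The functions $\ell(z^k\eta)$ solve the EPD system and are Lauricella type functions in the sense of \cite{KKS}.

Take functionals $\ell_1,\dots,\ell_g$ with $\det\big(\ell_s(z^{k-1}\eta)\big)_{s,k=1}^g\ne0$ at $\alpha$. There is a unique monic polynomial $Q(r;z)$ of degree $g$ in $z$ such that
\[
\ell_s(\psi)=0\quad(s=1,\dots,g),\qquad\psi:=Q\eta.
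\]
We assume that $Q(\alpha;\alpha_i)\ne0$ for all $i$. By Cramer's rule, $\ell(\psi)$ is a quotient of two determinants of Lauricella type functions, for any functional $\ell$.

\begin{lemma}
The function $\psi$ satisfies \eqref{Darboux} with
\begin{equation}\label{G}
G_{ij}=\frac{\epsilon_j}{r_i-r_j}+\p_j\log Q(r;r_i).
\end{equation}
\end{lemma}
\begin{proof}
We use the standard argument for Baker--Akhiezer functions. The expression $(\p_i\p_j\psi-G_{ij}\p_i\psi-G_{ji}\p_j\psi)/\eta$ is rational in $z$ and is $O(z^{g-1})$ at infinity. It has at most simple poles at $r_i$ and $r_j$, and their residues vanish by \eqref{G}. So it is a polynomial of degree less than $g$. Its product with $\eta$ is annihilated by all $\ell_s$, hence it is zero.
\end{proof}

Let $F^0,\dots,F^{n-1}$ be functions of the form $\ell(\psi)$ with all $\p_iF^0\ne0$. As they solve the same Darboux system, the flows
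\begin{equation}\label{Lhierarchy}
\frac{\p r_i}{\p t_k}=\frac{\p_iF^k}{\p_iF^0}\,\frac{\p r_i}{\p t_0}
\end{equation}
commute \cite[section 3]{KKS}. We call \eqref{Lhierarchy} a \emph{Lauricella hierarchy}. The case $g=0$ contains the diagonal systems from which \cite{KK} starts. Quotients of determinants of this kind were used in \cite{KKS} to obtain the multi-phase Whitham equations.

\begin{theorem}\label{density}
For every regular hierarchy $(A_k)$ there is a sequence of germs of regular hierarchies $(A_k^{(\nu)})$, each a Lauricella hierarchy up to a change of coordinates, such that every Taylor coefficient of $A_k^{(\nu)}$ at the origin converges to that of $A_k$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to the coefficients $G_{ij}$.} Convergence of Taylor coefficients is metrizable and is preserved by a fixed change of coordinates. By Theorem \ref{confluence}, we may therefore assume that the hierarchy is diagonal with distinct speeds, in coordinates $r$ with base point $\alpha$. By \eqref{F} and Proposition \ref{critical}, it has the form \eqref{Lhierarchy}, where the $F^k$ solve some system \eqref{Darboux} and have independent differentials. Cross-differentiation then gives
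\begin{equation}\label{nonlinearDarboux}
\p_lG_{ij}=G_{ij}G_{jl}+G_{il}G_{lj}-G_{ij}G_{il},\qquad i,j,l\text{ distinct}.
\end{equation}
Fix $N$. By \eqref{nonlinearDarboux}, the $N$-jets of the $G_{ij}$ are universal polynomials in
\[
\mathbf G=\big(\p_i^p\p_j^qG_{ij}(\alpha)\big)_{i\ne j,\ p+q\le N}\in\C^d,\qquad d=n(n-1)\binom{N+2}2.
\]
By \eqref{Darboux}, the $N$-jet of $dF$ for a solution $F$ is a universal polynomial in $\mathbf G$ and the numbers $\p_i^pF(\alpha)$, $1\le p\le N+1$.

For $F=\ell(\psi)$ these last numbers can be prescribed freely. Indeed, at $r=\alpha$ the rational function $\eta^{-1}\p_i^p\psi$ has a single finite pole, at $z=\alpha_i$. Its order is exactly $p$, since the leading coefficient is $(\epsilon_i)_pQ(\alpha;\alpha_i)$, where $(\epsilon)_p=\epsilon(\epsilon+1)\cdots(\epsilon+p-1)$. So these functions are linearly independent, and a suitable combination $\ell$ of point evaluations takes any given values on the $\p_i^p\psi$. In particular, the coefficients \eqref{G} also satisfy \eqref{nonlinearDarboux}.

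Regularity and independence of the flows are open conditions. It is therefore enough to show that the vectors $\mathbf G$ coming from \eqref{G} are dense in $\C^d$.

\emph{Step 2: a rational family.} Take $g=d$, distinct points $b_s,w_s$ different from the $\alpha_i$, and
\[
\ell_s(\varphi)=\varphi(b_s)-c_s\varphi(w_s),\qquad s=1,\dots,d.
\]
At $c=0$ we have $Q=Q_0:=\prod_s(z-b_s)$, and our nondegeneracy assumptions hold. They therefore hold on a Zariski open set of $c\in\C^d$, on which $c\mapsto\mathbf G$ is a rational map. If its Jacobian at $c=0$ is invertible, the map is dominant and its image contains a nonempty Zariski open set. This will finish the proof.

Differentiating the equations $\ell_k(\psi)=0$ and interpolating at the points $b_k$, we find
\[
\frac{\p\log Q}{\p c_s}\Big|_{c=0}=\frac{\kappa_s\,h(r;w_s,b_s)}{z-b_s},\qquad h(r;w,b)=\frac{\eta(r;w)}{\eta(r;b)},\qquad\kappa_s=\frac{Q_0(w_s)}{Q_0'(b_s)}\ne0.
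\]
Then \eqref{G} gives
\[
\frac{\p G_{ij}}{\p c_s}\Big|_{c=0}=\frac{\kappa_s\,\epsilon_j\,(w_s-b_s)\,h(r;w_s,b_s)}{(b_s-r_i)(w_s-r_j)(b_s-r_j)}.
\]
Up to nonzero factors in its rows and columns, the Jacobian is thus the matrix of values at the points $(w_s,b_s)$ of the $d$ rational functions
\[
E_{ij}^{pq}(w,b)=h^{-1}\,\p_i^p\p_j^q\left(\frac{h}{(b-r_i)(w-r_j)(b-r_j)}\right)\Big|_{r=\alpha}.
\]
If these functions are linearly independent, that matrix is invertible for generic points $(w_s,b_s)$.

\emph{Step 3: linear independence.} In the expression being differentiated, the factors containing $r_i$ and $r_j$ are, respectively,
\[
(w-r_i)^{-\epsilon_i}(b-r_i)^{\epsilon_i-1}\qquad\text{and}\qquad(w-r_j)^{-\epsilon_j-1}(b-r_j)^{\epsilon_j-1}.
\]
Suppose there is a nontrivial linear relation, and let $E_{ij}^{pq}$ occur in it with $p+q$ maximal. In the Laurent expansion at $(w,b)=(\alpha_j,\alpha_i)$, consider the coefficient of
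\[
(w-\alpha_j)^{-q-1}(b-\alpha_i)^{-p-1}.
\]
Only the functions with lower indices $ij$ or $ji$ can have both poles. For $E_{ji}^{p'q'}$ the pole orders in $w$ and $b$ are at most $p'$ and $q'+1$. A contribution would require $p'+q'>p+q$, which is excluded. For $E_{ij}^{p'q'}$ the orders are at most $q'+1$ and $p'+1$, so only $(p',q')=(p,q)$ contributes. Its coefficient is
\[
\frac{(1-\epsilon_i)_p\,(1+\epsilon_j)_q}{\alpha_i-\alpha_j}\ne0.
\]
This contradiction proves the independence, and with it the theorem.
\end{proof}

\begin{remark}
The determinants in Step 2 are of the type familiar from KP solitons in Miwa variables. Unlike Theorems \ref{confluence} and \ref{hyperbolic}, Theorem \ref{density} does not assert convergence on a common neighborhood. It does imply that any coordinate independent polynomial differential identity which holds for all Lauricella hierarchies holds for all regular hierarchies, whatever their Jordan type.
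\end{remark}

\end{document}
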